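\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\htau}{\widehat{\tau}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pquestion}{Question}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The simply connected CR Lichnerowicz conjecture]{The Lichnerowicz conjecture for simply connected CR manifolds}
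\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $p,q\geq2$ we construct an infinite-dimensional family of nowhere flat CR structures of signature $(p,q)$ on $S^3\times S^{2p+2q-2}$ which carry essential CR vector fields. We also prove that a closed real-analytic CR manifold of signature $(1,n-1)$ with finite fundamental group and an essential CR vector field is locally flat. Hence essential vector fields characterize the hyperquadric among closed simply connected real-analytic CR manifolds exactly when $\min(p,q)\leq1$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A vector field on a pseudo-Riemannian manifold is \emph{conformal} if its flow preserves the conformal class, and \emph{essential} if in addition the flow preserves no metric in that class. By the solution of the Lichnerowicz conjecture, due to Obata~\cite{Obata} and Ferrand~\cite{Ferrand}, the round sphere is the only closed Riemannian example. D'Ambra and Gromov~\cite{DAmbraGromov} asked whether a closed example of indefinite signature must at least be conformally flat. Frances~\cite{Frances2015} showed that the answer is no in signature $(p,q)$ with $p,q\geq2$. In Lorentzian signature, Melnick and Pecastaing~\cite{MelnickPecastaing} showed that it is yes for real-analytic manifolds with finite fundamental group.

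The same problem arises in CR geometry. All our CR manifolds $M^{2n+1}$ are connected, have a nondegenerate Levi form of signature $(p,q)$ with $n=p+q\geq2$, and admit a global contact form $\theta$. We write $H=\ker\theta$. A \emph{CR vector field} is one whose flow preserves the CR structure, and it is \emph{essential} if the flow preserves no contact form $e^\Upsilon\theta$. Schoen~\cite{Schoen} proved that the only closed strictly pseudoconvex example is the sphere. For other signatures, Case, Curry and Matveev~\cite{CCM} posed the following question.

\begin{pquestion}
\label{q:lich}
Must a closed CR manifold with an essential CR vector field be locally flat?
\end{pquestion}

For $p,q\geq2$ they gave counterexamples on $S^1\times S^{2p+2q}$, distinguished from one another by a real parameter. Their construction gives no closed example of signature $(1,n-1)$. Erickson~\cite{Erickson} and Aldape~\cite{Aldape} later found closed counterexamples for many other parabolic geometries of real rank at least three. The examples of \cite{Frances2015,CCM} owe their compactness to a quotient by an infinite group of contractions. In view of \cite{MelnickPecastaing}, one should ask whether an infinite fundamental group is needed. We show that it is not, and we determine the signatures in which simply connected real-analytic counterexamples exist.

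Our examples are explicit. Let $p,q\geq2$, and let $h$ be a hermitian form of signature $(p-1,q-1)$ on $\bC^{n-2}$. Let $\mu$ be a smooth area form on $\bC\bP^1$, with total area $2\pi k>0$. There is a function $\psi$ on $\bC^2\setminus\{0\}$, the sum of $k\log|\xi|^2$ and a real function on $\bC\bP^1$, for which $i\partial\bar\partial\psi$ is the pullback of $\mu$. For $\xi\in\bC^2\setminus\{0\}$ and $(v,z)\in(\bC^2\times\bC^{n-2})\setminus\{0\}$, put
\begin{equation}
\label{eqn:r}
r(\xi,v,z):=\Real\bigl(e^{i\psi(\xi)}(\bar\xi_1v_1+\bar\xi_2v_2)\bigr)+h(z,\bar z).
\end{equation}
The holomorphic $\bC$-action
\[
\Gamma_s(\xi,v,z):=\bigl(e^s\xi,\ e^{(1-2ik)s}v,\ e^{(1-ik)s}z\bigr)
\]
satisfies $r\circ\Gamma_s=e^{2\Real s+2k\Imag s}\,r$. Its orbit space is a complex manifold of Calabi--Eckmann type \cite{CalabiEckmann,LoebNicolau}, diffeomorphic to $S^3\times S^{2n-1}$, and $r=0$ defines a real hypersurface $M_\mu$ in it. The unitary group of $h$ acts on $M_\mu$ through the variable $z$.

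Over an affine chart of $\bC\bP^1$, the manifold $M_\mu$ is a quotient by a contraction, as in \cite{CCM}. The new feature is that the resulting circle is twisted over $\bC\bP^1$. The twist kills the fundamental group, and its curvature $\mu$ appears in the Chern tensor.

\begin{thm}
\label{thm:examples}
Let $p,q\geq2$. For every area form $\mu$ on $\bC\bP^1$, the manifold $M_\mu$ is a CR manifold of signature $(p,q)$ diffeomorphic to $S^3\times S^{2p+2q-2}$. It admits an essential CR vector field, its Chern tensor vanishes nowhere, and it is real-analytic if $\mu$ is. If $M_\mu$ and $M_{\mu'}$ are CR equivalent, then $\mu$ and $\mu'$ differ by a M\"obius transformation.
\end{thm}

In the remaining signature the answer is the opposite one. On a real-analytic CR manifold, germs of CR vector fields continue along all paths, so the fundamental group acts on them by monodromy.

\begin{thm}
\label{thm:lorentz}
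Let $M$ be a closed real-analytic CR manifold of signature $(1,n-1)$, $n\geq2$, with an essential CR vector field $X$. If $\pi_1(M)$ is finite, then $M$ is locally flat. More generally, $M$ is locally flat whenever the germs of CR vector fields commuting with $X$ have finite monodromy group.
\end{thm}

A closed simply connected locally flat CR manifold is the hyperquadric, because its developing map is a covering of a simply connected space. Together with Schoen's theorem, this gives a complete answer in the simply connected real-analytic case.

\begin{cor}
The hyperquadric is the only closed simply connected real-analytic CR manifold of signature $(p,q)$ with an essential CR vector field if and only if $\min(p,q)\leq1$.
\end{cor}

We do not settle Question~\ref{q:lich} in signature $(1,n-1)$ for structures which are only smooth, or for real-analytic structures with infinite monodromy.

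The proof of Theorem~\ref{thm:lorentz} starts as in D'Ambra~\cite{DAmbra} and Melnick--Pecastaing~\cite{MelnickPecastaing}. We place the flow in a maximal abelian group, apply Gromov's theory~\cite{Gromov}, and study the isotropy along closed orbits. We also use two familiar ideas: contraction constrains curvature~\cite{Frances2012}, and nilpotent isotropy constrains its jets~\cite{KruglikovThe}. The argument of \cite{MelnickPecastaing} goes on to use Haefliger's theorem on foliations of codimension one. In its place we use a tractor, built from the curvature, which the flow contracts in both time directions.

Section~\ref{sec:quartic} computes a CR invariant quartic form on the local model of $M_\mu$, and Section~\ref{sec:examples} deduces Theorem~\ref{thm:examples}. Section~\ref{sec:tractors} studies contracted tractors, and Section~\ref{sec:lorentz} proves Theorem~\ref{thm:lorentz}.

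\section{An invariant quartic form}
\label{sec:quartic}

The Chern tensor $S_\alpha{}^\beta{}_{\rho\bar\sigma}$ does not depend on the contact form, and it vanishes identically if and only if $M$ is locally flat~\cite{ChernMoser}. Contracting its last two indices with $Z\in T^{1,0}$ and $\bar Z$ gives an endomorphism $S_Z$ of $T^{1,0}$. The function
\[ Q(Z):=\tr\bigl(S_Z^2\bigr) \]
is therefore a CR invariant.

\begin{lem}
\label{lem:quartic}
Let $\psi(\zeta)$ be a smooth real function on $\bC$. The hypersurface
\[ \widehat M_\psi:=\bigl\{\Real\bigl(e^{i\psi(\zeta)}(v_1+\bar\zeta v_2)\bigr)+h(z,\bar z)=0\bigr\}\subset\bC\times\bC^2\times\bC^{n-2} \]
has signature $(p,q)$, and on it $Q(Z)=c\,\psi_{\zeta\bar\zeta}^2\,|d\zeta(Z)|^4$ for a universal constant $c\neq0$.
\end{lem}

\begin{proof}
The automorphisms $\delta_t(\zeta,v,z)=(\zeta,e^{-2t}v,e^{-t}z)$ converge, with their derivatives, to the projection onto the complex curve $v=z=0$. By invariance and continuity, it suffices to find the signature and $Q(\partial_\zeta)$ along this curve. After a translation in $\zeta$ and a linear change in $v$, we may work at the origin.

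For $f(\zeta)$ holomorphic, the substitution $(v,z)\mapsto(e^{2f}v,e^fz)$ replaces $\psi$ by $\psi+2\Imag f$. So we may assume that $\psi=m|\zeta|^2+O(|\zeta|^3)$, where $m=\psi_{\zeta\bar\zeta}(0)$. Put $v_1=iw$, and give $w$ weight two and the other variables weight one. The equation becomes
\[ \Imag w=\Real(\bar\zeta v_2)+h(z,\bar z)-m|\zeta|^2\Real w-m|\zeta|^2\Imag(\bar\zeta v_2)+O(5). \]
Substituting $v_2+mw\zeta$ for $v_2$ removes the term containing $\Real w$ and leaves
\[ \Imag w=\Real(\bar\zeta v_2)+h(z,\bar z)+F+O(5),\qquad F:=-m\Imag(\zeta\bar\zeta^2v_2). \]
The Levi form has signature $(p,q)$. The polynomial $F$ has bidegree $(2,2)$, and it is trace-free because $F_{\zeta\bar v_2}+F_{v_2\bar\zeta}=0$. By \cite{ChernMoser}, the Chern tensor at the origin is a fixed nonzero multiple of $F_{\alpha\bar\beta\rho\bar\sigma}$. The only nonzero entries of $F_{\alpha\bar\beta\zeta\bar\zeta}$ are $F_{v_2\bar\zeta\zeta\bar\zeta}=im$ and its conjugate. Raising an index gives an endomorphism with eigenvalues $2im,-2im,0,\dotsc,0$, and the formula follows.
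\end{proof}

\section{Proof of Theorem~\ref{thm:examples}}
\label{sec:examples}

We first identify the manifold $M_\mu$. Use $\Real s$ to arrange that $|\xi|=1$, and write
\[ v=e^{-i\psi(\xi)}\bigl(\alpha\,(\xi_1,\xi_2)+\beta\,(-\bar\xi_2,\bar\xi_1)\bigr). \]
Then $r=\Real\alpha+h(z,\bar z)$. Hence $\xi$ and $(\Imag\alpha,\beta,z)$ identify $\{r=0,\ |\xi|=1\}$ with $S^3\times(\bR^{2n-1}\setminus\{0\})$. The remaining transformations $\Gamma_{it}$, $t\in\bR$, act by
\[ (\xi,\alpha,\beta,z)\mapsto\bigl(e^{it}\xi,\ e^{2kt}\alpha,\ e^{2kt+2it}\beta,\ e^{kt+it}z\bigr). \]
Since $k>0$, each orbit crosses $S^3\times S^{2n-2}$ exactly once, and does so transversally. Thus $M_\mu\cong S^3\times S^{2n-2}$. It is cooriented because $\Gamma_s$ multiplies $r$ by a positive constant. If $\mu$ is real-analytic, then so is $\psi$, by elliptic regularity, and hence so is $M_\mu$.

Let $\varpi\colon M_\mu\to\bC\bP^1$ be the projection to $[\xi]$. Over the chart $\xi=(1,\zeta)$, the manifold $M_\mu$ is the quotient of $\widehat M_{\psi(1,\cdot)}\setminus\{v=z=0\}$ by
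\[ \Gamma_{2\pi i}(\xi,v,z)=(\xi,e^{4\pi k}v,e^{2\pi k}z), \]
and the other chart is similar. By Lemma~\ref{lem:quartic}, $M_\mu$ has signature $(p,q)$ and
\begin{equation}
\label{eqn:Q}
Q(Z)=c\,\bigl|\varpi^*\mu(Z,\bar Z)\bigr|^2 .
\end{equation}
Since $d\varpi$ is nonzero on $T^{1,0}$, the Chern tensor vanishes nowhere.

As $h$ is indefinite, there are a one-parameter group $\phi_t$ of $h$-unitary maps and a null vector $z_0\neq0$ with $\phi_tz_0=e^tz_0$. It acts on $M_\mu$ by CR automorphisms. The map $\Gamma_{2\pi i}^{-1}\phi_{2\pi k}$ fixes the point $(\xi,0,z_0)$ of $r^{-1}(0)$ and multiplies $r$ by $e^{-4\pi k}$. Therefore $\phi_{2\pi k}$ has a fixed point in $M_\mu$ at which it multiplies every contact form by $e^{-4\pi k}$. The generator of $\phi_t$ is thus essential.

Finally, let $f\colon M_\mu\to M_{\mu'}$ be a CR equivalence. By \eqref{eqn:Q}, it preserves $K:=H\cap\ker d\varpi$. The Levi form is nonzero on $K$, so $K+[K,K]=\ker d\varpi$. The fibers of $\varpi$ are connected, so $f$ descends to a diffeomorphism of $\bC\bP^1$. This diffeomorphism is holomorphic because $H/K\cong\varpi^*T\bC\bP^1$ as complex line bundles. By \eqref{eqn:Q}, it carries $\mu$ to $\mu'$. \qed

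\section{Contracted tractors along the orbits of an abelian group}
\label{sec:tractors}

In this section $M$ is a closed real-analytic CR manifold of signature $(1,n-1)$, and $X$ is a CR vector field with flow $\phi_t$. We assume that every germ of a CR vector field commuting with $X$ extends to $M$. Let $\fa$ be a maximal abelian algebra of CR vector fields containing $X$. The corresponding connected group $A$ is closed in the automorphism group of $M$. It is the product of a torus $T$, with Lie algebra $\ft$, and a vector group. We write $A_x$ and $\fa_x$ for the isotropy group and algebra at $x$.

We recall the Cartan connection; see \cite{ChernMoser,CapSlovak}. Give $\bC^{n+2}$ a hermitian form $\lp\cdot,\cdot\rp$ of signature $(2,n)$, and fix a null vector $e_0$. Let $P\subset G:=\mathrm{PSU}(2,n)$ be the stabilizer of $\bC e_0$. There is a grading $\fg=\fg_{-2}\oplus\dotsb\oplus\fg_2$ with $\fp=\fg_0\oplus\fp_+$, where $\fp_+:=\fg_1\oplus\fg_2\cong(\fg/\fp)^*$. The CR structure determines an analytic principal $P$-bundle $\mG\to M$ with a Cartan connection $\omega$, whose curvature is a function $\kappa\colon\mG\to\Lambda^2\fp_+\otimes\fp$. A \emph{frame} $b\in\mG_x$ identifies $T_xM$ with $\fg/\fp\subset\Hom(\bC e_0,\bC^{n+2}/\bC e_0)$, and $H_x$ with $\Hom(\bC e_0,e_0^\perp/\bC e_0)$. Automorphisms lift to $\mG$, where they act freely and properly.

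A \emph{tractor bundle} is the bundle $\mV$ associated to a real $G$-module $\bV$. Its sections are the equivariant functions $f\colon\mG\to\bV$, and it has the connection $\nabla_Uf=Uf+\omega(U)f$. We regard $\kappa$ as such a section, with $\bV=\Lambda^2\fg\otimes\fg$. Norms and lengths refer to arbitrary fixed metrics on $\mV$ and $M$. For a CR vector field $Y$, put $\hY:=\omega(Y)\colon\mG\to\fg$. Then
\begin{equation}
\label{eqn:killing}
\nabla_U\hY=\kappa(U,Y),\qquad\text{and}\qquad\nabla_Yf=\hY f\quad\text{if $f$ is $Y$-invariant}.
\end{equation}
In particular, at a zero of $Y$ the element $\hY$ lies in $\fp$ and annihilates every $Y$-invariant section.

For $Z\in\fg$, let $\widetilde Z$ be the vector field on $\mG$ with $\omega(\widetilde Z)=Z$. The formula $D^jf(Z_1,\dotsc,Z_j):=\widetilde Z_1\dotsm\widetilde Z_jf$ defines a section of another tractor bundle, which is $Y$-invariant if $f$ is. Melnick's Frobenius theorem~\cite[\S3]{Melnick} provides an integer $m$ such that every tangent vector to $\mG$ annihilating $\kappa,D\kappa,\dotsc,D^m\kappa$ is the value of a local CR vector field.

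The next lemma is a form of Gromov's stratification theorem; compare \cite[\S2]{MelnickPecastaing}.

\begin{lem}
\label{lem:orbits}
Let $x\in M$ and $b\in\mG_x$.
\begin{enumerate}
\item The orbit $Ax$ is a locally closed submanifold, homeomorphic to $A/A_x$, with finite intrinsic diameter.
\item The group $A_x$ has finitely many components. The algebra $\{\hY(b):Y\in\fa_x\}$ contains the elliptic, hyperbolic and nilpotent parts of its elements.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_1,\dotsc,Y_d$ be a basis of $\fa$, and consider the analytic, $P$-equivariant, $A$-invariant map
\[ \Phi:=(\kappa,D\kappa,\dotsc,D^m\kappa,\hY_1,\dotsc,\hY_d). \]
A vector in $\ker d\Phi$ is the value of a local CR vector field $Y$. Since $\omega([Y,Y_i])=Y\hY_i$ vanishes at that point, $[Y,Y_i]=0$ for all $i$. Hence $Y$ extends to $M$ and lies in $\fa$. So $\Phi$ has constant rank, and the components of its level sets are $A$-orbits.

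The relation $ab=bg$ embeds $A_x$ in the stabilizer of $\Phi(b)$ in $P$, and the image contains the identity component. This stabilizer is real algebraic, which proves~(2).

The orbit $P\Phi(b)$ is semialgebraic and locally closed. Hence the set $O\subset M$ of points whose frames are mapped into $P\Phi(b)$ is semianalytic and locally closed. If $x_j\to x'$ in $O$, we can choose frames $b_j\to b'$ over these points with $\Phi(b_j)=\Phi(b')$. Then $b_j=a_jb'$ for large $j$, with $a_j\to1$ in $A$. So $Ax$ is a component of $O$ and is homeomorphic to $A/A_x$. Finally, a connected relatively compact subanalytic set has finite intrinsic diameter~\cite{Kurdyka}.
\end{proof}

It follows that $A/TA_x$ is a vector group with Lie algebra $\fa/(\ft+\fa_x)$.

\begin{lem}
\label{lem:trace}
Suppose that some nonzero tractor $v\in\mV_x$ satisfies $\phi_{t*}v\to0$ both as $t\to\infty$ and as $t\to-\infty$. Then:
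\begin{enumerate}
\item for some $\tau\in\ft$, the endomorphism $\htau(x)$ of $\bC^{n+2}$ has an eigenvalue with nonzero real part;
\item for every $Y\in X+\ft$, the curve $t\mapsto\exp(tY)x$, $t\in\bR$, has infinite length.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E\neq0$ be the space of all tractors in $\mV_x$ which tend to zero in both directions. For $Y\in\fa$, the endomorphism $\hY$ of $\mV$ is bounded and $\phi_t$-invariant, so it preserves $E$. Put $\chi(Y):=\tr(\hY|_E)$, and let $e$ be a unit vector in $\Lambda^{\dim E}E$.

Let $Y(s)$, $0\leq s\leq1$, be a path in $\fa$ starting at $0$. Along the curve $\gamma(s)=\exp(Y(s))x$, the section $e(s)=\exp(Y(s))_*e$ satisfies $\nabla_se(s)=\chi(Y'(s))\,e(s)$. So $e^{-\chi(Y(s))}e(s)$ is parallel. Since $M$ is compact,
\begin{equation}
\label{eqn:trace}
\Bigl|\log\bigl|\exp(Y(1))_*e\bigr|-\chi(Y(1))\Bigr|\leq C\operatorname{length}(\gamma).
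\end{equation}
If (2) failed for $Y$, we would get $\log|\exp(tY)_*e|=t\chi(Y)+O(1)$. This is impossible, because $T$ is compact and so the left side tends to $-\infty$ in both directions.

Suppose that (1) fails, so that $\chi$ vanishes on $\ft$. We claim that every $a\in A$ is joined to $1$ by a path whose image in $Ax$ has length at most a fixed constant. Indeed, by Lemma~\ref{lem:orbits}, $x$ is joined to $ax$ in $Ax$ by a curve of bounded length. Lift it to a path $a(s)$ in $A$ starting at $1$, and write $a=a(1)a'$ with $a'\in A_x$. Go from $1$ to the component of $A_x$ containing $a'$ by one of finitely many fixed paths, then to $a'$ inside $A_x$, and then to $a$ along $a(s)a'$. This proves the claim.

Apply the claim to $a=\phi_t$ and lift the path to $\fa$. Its endpoint lies in $tX+\ft$, since $\ker\exp\subset\ft$. Then \eqref{eqn:trace} gives $\log|\phi_{t*}e|=t\chi(X)+O(1)$, which is the same contradiction.
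\end{proof}

The curvature supplies tractors to which Lemma~\ref{lem:trace} applies.

\begin{lem}
\label{lem:w}
There is an $A$-invariant section $W$ of a tractor bundle such that $|W|\leq C|\theta(X)|$, and $W\neq0$ wherever both $\theta(X)$ and $\kappa$ are nonzero.
\end{lem}

\begin{proof}
We use the CR invariant tractor $D$-operator of Gover and Graham~\cite[\S3]{GoverGraham}, which we denote by $\mathbb{D}$. It takes an unweighted tractor field $f$ to the tractor field $\mathbb{D}f$ of weight $(-1,0)$ with components $(0,\,n\nabla_\alpha f,\,-\nabla^\beta\nabla_\beta f)$. The class $[X]$ of $X$ in $TM/H$ is a density of weight $(1,1)$. Hence
\[ W:=[X]\,\mathbb{D}\kappa\otimes\overline{\mathbb{D}\kappa} \]
is unweighted. It does not depend on the local choice of a root of the canonical bundle, it is $A$-invariant, and it satisfies the bound.

Suppose that $\mathbb{D}\kappa=0$ at a point. As $\kappa$ is real, $\nabla_U\kappa=0$ there for all $U\in H$. Projecting the first tensor factor of $\nabla_U\kappa$ to $\fg/\fp_+$ leaves only the action of $\omega(U)$ on that factor. So the first factor of $\kappa$ lies in $\{Z\in\fp_+:[\fg_{-1},Z]\subset\fp_+\}=\fg_2$. Since $\dim\fg_2=1$, skew-symmetry gives $\kappa=0$ at that point.
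\end{proof}

\section{Proof of Theorem~\ref{thm:lorentz}}
\label{sec:lorentz}

Suppose that $X$ is essential and that $M$ is not locally flat. By analyticity, $S\neq0$ on a dense open set, and $\kappa$ vanishes to infinite order nowhere. Pass to the finite normal cover on which the monodromy is trivial. The lift of $X$ is still essential, since an invariant contact form could be averaged over the deck group. We are then in the setting of Section~\ref{sec:tractors}.

We will use the theorem of Beloshapka~\cite{Beloshapka} and Loboda~\cite{Loboda}: on a real-analytic nondegenerate hypersurface which is not locally flat, a local automorphism fixing a point is determined by the restriction of its differential to $H$ at that point.

\medskip\noindent\emph{Step 1: a contracted orbit.}
Choose $\theta$ to be $T$-invariant, and put $u:=\theta(X)$. Then $\mathcal{L}_X\theta=f\theta$ with $Xu=fu$, and $u\neq0$ on a dense set. As $X$ is essential, the open set $\Omega:=\{Xu\neq0\}$ is nonempty. Let $x\in\Omega$. Then $u(x)\neq0$, and $X\notin\ft+\fa_x$ because $u$ is $T$-invariant. So $\phi_t$ tends to infinity in $A/TA_x$. By Lemma~\ref{lem:orbits}, $\phi_tx$ does not accumulate at $x$ as $|t|\to\infty$.

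Consequently $\Omega$ is covered by the sets $V_0:=\{x\in V:\phi_jx\notin V\text{ for all }j\in\bZ\setminus\{0\}\}$, where $V$ runs through a countable basis of open sets. The sets $\phi_jV_0$ are disjoint, so the Jacobians of the maps $\phi_j$ are summable almost everywhere on $V_0$. With respect to $\theta\wedge d\theta^n$, these Jacobians are $(u\circ\phi_j/u)^{n+1}$. We may therefore fix $x\in\Omega$ with
\[ S(x)\neq0\qquad\text{and}\qquad u(\phi_tx)\to0\quad\text{as }t\to\pm\infty. \]
By Lemma~\ref{lem:w}, the tractor $W(x)$ satisfies the hypothesis of Lemma~\ref{lem:trace}. Fix $\tau\in\ft$ as in part (1) of that lemma.

\medskip\noindent\emph{Step 2: closed orbits at its two ends.}
Let $L_\pm$ be the smallest closed $A$-invariant set containing the limit points of $\phi_tx$ as $t\to\pm\infty$. Then $L_\pm\subset\overline{Ax}$, and $u=0$ on $L_\pm$. Orbits are locally closed, so a minimal closed invariant subset of $L_\pm$ is a compact orbit $Ay$. For such a point, $\fa=\ft+\fa_y$. Fix a frame $b$ at $y$, and write $\htau$ for $\htau(b)$.

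The characteristic polynomial of $\htau$ is constant on $\overline{Ax}$, so $\htau$ has an eigenvalue with nonzero real part. Thus $\tau(y)\neq0$, because isotropy coming from $T$ is elliptic. In other words, $e_0$ is not an eigenvector of $\htau$.

The functions $\lp\htau^{\,j}e_0,e_0\rp$ on $\mG$ define $A$-invariant sections of $(TM/H)\otimes\bC$. On $Ax$ they are constant multiples of $[X]$, so they vanish at $y$. Hence the span $\Pi$ of the vectors $\htau^{\,j}e_0$ is totally isotropic. Since the signature is $(2,n)$, it follows that $\dim\Pi=2$ and that $\Pi^\perp/\Pi$ is definite.

For $Y\in\fa_y$, the element $\hY(b)$ preserves $\bC e_0$, and it commutes with $\htau$ by \eqref{eqn:killing}. So it acts on $\Pi$ as a scalar.

\medskip\noindent\emph{Step 3: there is no nilpotent isotropy.}
Suppose that $Y\in\fa_y$ and that $N:=\hY(b)$ is nilpotent and nonzero. Then $N$ acts as zero on $\Pi$, on $\Pi^\perp/\Pi$ and on $\bC^{n+2}/\Pi^\perp$. Let $\Delta\neq0$ be the hyperbolic part of $\htau$, with eigenvalues $\lambda_1,\lambda_2$ on $\Pi$. It acts as zero on $\Pi^\perp/\Pi$, and with eigenvalues $-\lambda_1,-\lambda_2$ on $\bC^{n+2}/\Pi^\perp$. Since $[\Delta,N]=0$, one of the numbers $\lambda_i$, $\lambda_i+\lambda_j$ vanishes. Changing the sign of $\tau$ if necessary, we may assume that $\lambda_1>0$ and that $\lambda_2$ is $0$ or $-\lambda_1$. We can then write $e_0=f_1+f_2$, where $f_i\neq0$, $\htau f_i=\alpha_if_i$ and $\Real\alpha_i=\lambda_i$.

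\smallskip\emph{Case $\lambda_2=0$.}
Here $\bC^{n+2}=\bC f_1\oplus\ker\Delta\oplus\bC f^*$, where $\Delta f^*=-\lambda_1f^*$ and $\lp f_1,f^*\rp=1$. The map $N$ kills $f_1$ and $f^*$, and it sends $\ker\Delta\cap f_2^\perp$ into $\bC f_2$. If this restriction is zero, then skew-adjointness shows that the image of $N$ is $\bC f_2$. In either case $f_2=Na$ for some $a\in\ker\Delta$.

For $a'\in\ker\Delta$, define $Z(a')\in\fg$ by $Z(a')v:=\lp v,f^*\rp a'-\lp v,a'\rp f^*$. For $\zeta\in\bC$, put $Z_\zeta:=Z(\zeta f_2)$. The elements $Z_\zeta$ commute with one another, and
\[ Z_\zeta=[N,Z(\zeta a)],\qquad[N,Z_\zeta]=0,\qquad[\Delta,Z_\zeta]=-\lambda_1Z_\zeta,\qquad\exp(Z_\zeta)e_0=e_0+\zeta f_2. \]

Let $F:=D^j\kappa$, with $j$ minimal such that $F(b)\neq0$. Choose $d$ such that $N^d=0$ on the module containing the values of $F$. At any frame where $\hY=N$, the linear map $D^lF$ commutes with $N$. Moreover
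\[ N^l\bigl(Z(\zeta_1a)\otimes\dotsb\otimes Z(\zeta_la)\bigr)=l!\,Z_{\zeta_1}\otimes\dotsb\otimes Z_{\zeta_l}. \]
At such a frame we therefore have
\begin{equation}
\label{eqn:poly}
D^dF(Z_{\zeta_1},\dotsc,Z_{\zeta_d})=0\qquad\text{for all }\zeta_1,\dotsc,\zeta_d\in\bC.
\end{equation}

Put $\zeta(s):=e^{s(\alpha_2-\alpha_1)}-1$. Then $g(s):=\exp(-Z_{\zeta(s)})\exp(s\htau)$ lies in $P$ and commutes with $N$. Along the curve of frames $b(s):=(\exp(s\tau)b)\,g(s)^{-1}$ we have
\[ \omega(b'(s))=Z_{\zeta'(s)},\qquad\hY(b(s))=N,\qquad F(b(s))=g(s)F(b). \]
By \eqref{eqn:poly}, the quantities $D^lF(b(s))(Z_{\epsilon_1},\dotsc,Z_{\epsilon_l})$, with $0\leq l<d$ and each $\epsilon_\nu\in\{1,i\}$, satisfy a closed linear system of differential equations. Its coefficients are $O(|\zeta'(s)|)$, hence integrable on $[0,\infty)$. So $g(s)F(b)$ is bounded for $s\geq0$. Since $\zeta(s)$ is bounded there, so is $\exp(s\htau)F(b)$.

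On the other hand, the minimality of $j$ gives $F(b)\in\fp_+^{\otimes(j+2)}\otimes\fp$. Thus $F':=\exp(Z_{-1})F(b)$ lies in the corresponding space for the stabilizer of $\bC f_1$. As $\Delta/\lambda_1$ is a grading element for that stabilizer, all the $\Delta$-weights of $F'$ are positive. Since $Z_1$ lowers weights, the top component of $F'$ is also a component of $F(b)=\exp(Z_1)F'$. Hence $\exp(s\htau)F(b)$ is unbounded for $s\geq0$, a contradiction.

\smallskip\emph{Case $\lambda_2=-\lambda_1$.}
Now $N$ has only a component of weight $\lambda_1+\lambda_2$. So $N^2=0$, the image of $N$ is $\Pi$, and its kernel is $\Pi^\perp$. The formula $B(Nv,Nv'):=i\lp Nv,v'\rp$ defines a nondegenerate hermitian form on $\Pi$, for which $\htau|_\Pi$ is skew. Since $\lambda_1\neq0$, the form $B$ has signature $(1,1)$. The set $\{B\neq0\}\subset\bP(\Pi)$ consists of two Poincar\'e discs, and $\htau$ generates a translation along an axis in each.

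Let $\Sigma$ be the component of the zero set of $Y$ containing $y$. It is a compact analytic set, so it is connected by piecewise $C^1$ paths. By \eqref{eqn:killing}, $\hY$ is parallel along these paths. Thus at every frame over $\Sigma$ the element $\hY$ is conjugate to $N$. We keep the notation $N,\Pi,B$ for the resulting parallel objects. At each such frame $e_0$ is a null vector in $\ker N=\Pi^\perp$, so $e_0\in\Pi$.

The line $N(e_0^\perp)$ is the $B$-orthogonal complement of $e_0$ in $\Pi$. If $B(e_0,e_0)=0$ at some point of $\Sigma$, then $N(e_0^\perp)=\bC e_0$. The linearization of $Y$ then vanishes on $H$, which contradicts the Beloshapka--Loboda theorem. So $B(e_0,e_0)\neq0$ on $\Sigma$. Consequently every tangent vector $U$ with $Ue_0\in\Pi$ has the form $NU_0$ with $U_0\in H$. This applies to the velocity of any path in $\Sigma$, because $\Pi$ is parallel. It also applies to $\tau$, because $\htau$ commutes with $N$.

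Since $N$ annihilates $\kappa$ and $N^2=0$,
\[ \kappa(NU_0,NU_0')=\tfrac12(\ad N)^2\kappa(U_0,U_0')=-N\,\kappa(U_0,U_0')\,N, \]
and this endomorphism kills $\Pi$. By \eqref{eqn:killing}, $\htau|_\Pi$ is therefore parallel along $\Sigma$.

Let $\rho\colon\Sigma\to\bR$ be the hyperbolic distance from $[e_0]$ to the axis of $\htau$ in the disc containing $[e_0]$. This function is continuous. Take any frame over $\Sigma$, and any $Z\in\fg$ commuting with the value $N$ of $\hY$ at that frame. Along the integral curve of $\widetilde Z$, the function $\hY$ solves $\hY'=[\hY,Z]+\kappa(Z,\hY)$, so it is constantly $N$. Hence this curve lies over $\Sigma$. In a parallel trivialization along it, $\Pi$, $B$ and $\htau|_\Pi$ are constant, while the distinguished line is $\bC\exp(sZ)e_0$. The centralizer of $N$ induces all of $\mathrm{SU}(\Pi,B)$, so this line can be moved in any direction in the disc. Thus $\rho$ has no local maximum, contrary to the compactness of $\Sigma$.

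\medskip\noindent\emph{Step 4: an attracting and a repelling curve.}
By Step 3 and Lemma~\ref{lem:orbits}, $\fa_y$ is spanned by elliptic and hyperbolic elements, and the elliptic ones lie in $\ft$. A hyperbolic element acts as a real scalar $\lambda$ on $\Pi$, as $0$ on $\Pi^\perp/\Pi$, and as $-\lambda$ on $\bC^{n+2}/\Pi^\perp$. It vanishes if $\lambda=0$. Since $\fa=\ft+\fa_y$ and $X\notin\ft$, it follows that $\fa=\ft\oplus\bR Y$, where $Y\in X+\ft$ vanishes at $y$ and $\hY(b)$ is hyperbolic with $\lambda\neq0$.

On $\fg/\fp$, the eigenvalues of $\ad\hY(b)$ are $0$, $-\lambda$ and $-2\lambda$, with real multiplicities $2$, $2n-4$ and $3$. The eigenvalue on $TM/H$ is $-2\lambda$. Exponential coordinates at $b$, taken along an $\ad\hY(b)$-invariant complement of $\fp$, linearize the flow of $Y$. Thus the zeros of $Y$ near $y$ form a surface, which is normally attracting if $\lambda>0$ and normally repelling if $\lambda<0$. Its tangent planes are the kernels of the linearization, which lie in $H$ and are complex lines. So this surface is a complex curve.

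Suppose that $y\in L_+$. Since $A=T\exp(\bR Y)$, we may replace $y$ by a point of $Ty$ and assume that $\exp(t_jY)x\to y$ for some $t_j\to\infty$. If $\lambda$ were negative, flowing backwards in the linear chart would give $Y(x)=0$, which is false. So $\lambda>0$. In the same way $\lambda<0$ if $y\in L_-$.

We obtain $Y_+,Y_-\in X+\ft$ such that the limits
\[ \varpi_\pm:=\lim_{t\to\pm\infty}\exp(tY_\pm) \]
exist near $x$, with exponential convergence in $C^1$. Each $\varpi_\pm$ is a submersion onto a complex curve of zeros of $Y_\pm$. As a limit of CR maps, it is given in a holomorphic coordinate on that curve by a CR function $z_\pm$.

\medskip\noindent\emph{Step 5: the two projections have the same fibers.}
Work at any point near $x$, and let $\lambda_\pm$ be the value of $\lambda$ for $Y_\pm$. As $t\to\pm\infty$, the image of a nonzero tangent vector $U$ under $\exp(tY_\pm)$ has size comparable to $e^{-\lambda_\pm t\wt_\pm(U)}$, for a weight $\wt_\pm(U)\in\{0,1,2\}$. Computing the Jacobian in the linear chart shows that $\theta$ is multiplied by a factor comparable to $e^{-2\lambda_\pm t}$. The Levi form and the tensor $S_{\alpha\bar\beta\rho\bar\sigma}$ scale like $\theta$ and are bounded on $M$. So both vanish on arguments of total weight greater than two.

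The vectors in $H$ of positive weight form the complex hyperplane $K_\pm:=H\cap\ker d\varpi_\pm$. Those of weight two form a subspace $\ell_\pm\subset K_\pm$ of real dimension at least two, which is orthogonal to $K_\pm$. Thus $\ell_\pm=K_\pm^\perp$ is a complex null line.

Suppose that $\ell_+\neq\ell_-$. In signature $(1,n-1)$ this implies $H=\ell_+\oplus\ell_-\oplus(K_+\cap K_-)$. On each summand, $\wt_++\wt_-=2$. Given four vectors taken from the summands, one of the two total weights is therefore at least four. Hence $S=0$, which is false near $x$. So $K_+=K_-$ near $x$.

It follows that $dz_-=f\,dz_++f'\theta$ for some complex functions $f,f'$. Differentiating and restricting to $H$ gives $f'\,d\theta|_H=-(df\wedge dz_+)|_H$. The right side has rank at most two, while $d\theta|_H$ has rank $2n\geq4$. So $f'=0$, and $\ker d\varpi_+=\ker d\varpi_-$.

Since $Y_\pm\in\ker d\varpi_\pm$, the field $\tau_0:=Y_+-Y_-\in\ft$ lies in $\ker d\varpi_-$ at $x$. As $\varpi_-$ commutes with the flow of $\tau_0$, the field $\tau_0$ vanishes at $\varpi_-(x)$, and hence so does $Y_+$. The maps $\exp(t\tau_0)$ lie in the compact group $T$, so they are uniformly Lipschitz. Therefore
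\[ \exp(tY_+)x=\exp(t\tau_0)\exp(tY_-)x \]
converges exponentially to $\varpi_-(x)$ as $t\to-\infty$. It converges exponentially to $\varpi_+(x)$ as $t\to\infty$. Both limits are zeros of $Y_+$, so this curve has finite length. This contradicts part (2) of Lemma~\ref{lem:trace}, and Theorem~\ref{thm:lorentz} follows. \qed

\end{document}
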